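\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremM}{Maskit's theorem}
\newcommand{\CC}{\widehat{\mathbb C}}
\newcommand{\D}{\mathbb D}
\newcommand{\sm}{\setminus}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inte}{\operatorname{int}}

\begin{document}
\title{Rational Models of Holomorphic Self-Maps of Plane Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a holomorphic self-map of an arbitrary plane domain is conformally conjugate to a restriction of a rational map of degree at most $d$ if and only if it agrees, on every compact set, with a topological branched covering of the sphere of degree at most $d$. In particular, every proper holomorphic self-map of a plane domain becomes rational after a conformal change of coordinate. This completes the description of such maps begun by Fatou and Rad\'o, and is the non-invertible counterpart of Maskit's theorem on conformal automorphisms. In contrast to Maskit's theorem, the coordinate cannot always be chosen independently of the map. As applications, we characterize attracting and parabolic Fatou domains intrinsically, and we characterize rational maps with Cantor Julia sets topologically, with no finiteness assumption on the postcritical set.
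\end{abstract}

\section{Introduction}

Let $X$ be a domain in the Riemann sphere $\CC$, and let $f:X\to X$ be a non-constant holomorphic map. A \textbf{rational model} of $(f,X)$ is a pair $(R,\phi)$, where $R$ is a rational map and $\phi:X\to\CC$ is a conformal embedding such that
\[
\phi\circ f=R\circ\phi\quad\text{on }X.
\]
The degree of the model is the degree of $R$. The main examples come from iteration: a rational map acts as a proper self-map of degree at least two on each of its fixed attracting or parabolic Fatou domains. (Attracting always includes superattracting.) Such a domain is simply-connected or infinitely-connected \cite[Section 7.5]{Bea}.

The \textbf{global realization problem}, as formulated by Gao, Gao and Peng \cite{GGP2}, asks for a canonical rational map that carries the dynamics of such a domain on a completely invariant Fatou domain. Finite Blaschke products serve in the simply-connected case. For the other case, call a rational map \textbf{simple} if it has a completely invariant attracting or parabolic domain, and each of its non-singleton Julia components is a Jordan curve which bounds an eventually superattracting Fatou domain with at most one postcritical point. The curve is required to be a quasicircle unless its orbit meets the parabolic fixed point. The following theorem is due to Cui and Peng for attracting domains, and to Gao, Gao and Peng for parabolic ones.

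\begin{theoremA}{\rm(\cite[Theorem 1.1]{CP}, \cite[Theorem 1.1]{GGP1}, \cite[Theorem 1.1]{GGP2})}
If $U$ is an infinitely-connected fixed attracting or parabolic Fatou domain of a rational map $R$, then $R|_U$ is conformally conjugate to the restriction of a simple map to its completely invariant domain. This simple map is unique up to M\"obius conjugacy.
\end{theoremA}

Theorem A starts from a map that is already rational. It does not say which pairs $(f,X)$ can be realized in the first place. This question is classical. Fatou showed that the proper holomorphic self-maps of the disk are the finite Blaschke products. Rad\'o \cite{Rad} showed that a domain of finite connectivity at least three has no proper self-map of degree greater than one. He also observed that rational iteration produces such maps on infinitely-connected domains; see \cite{Hei}. In degree one, there is an answer for all domains.

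\begin{theoremM}{\rm(\cite{Mas})}
Every domain in $\CC$ is conformally equivalent to a domain all of whose conformal automorphisms are M\"obius transformations.
\end{theoremM}

We solve the realization problem for all domains and all holomorphic self-maps. Say that $f$ is \textbf{$d$-extendable} if, for every compact set $L\subset X$, some orientation-preserving branched covering $\CC\to\CC$ of degree at most $d$ agrees with $f$ on $L$. This condition is topological, and it does not involve the iterates of $f$.

\begin{theorem}[Rational realization]\label{main}
Let $f$ be a non-constant holomorphic self-map of a domain $X\subset\CC$, and let $d\geq1$. Then $(f,X)$ has a rational model of degree at most $d$ if and only if $f$ is $d$-extendable.
\end{theorem}

Nothing is assumed about the connectivity of $X$, the regularity of $\partial X$, or the boundary behavior of $f$. The central case is that of proper maps, for which the topological condition always holds.

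\begin{theorem}[Proper self-maps are rational]\label{proper}
Let $X$ be a Riemann surface of finite genus other than a torus, and let $f:X\to X$ be a proper holomorphic map of degree $d\geq2$. Then there are a rational map $R$ of degree $d$ and a conformal embedding $\phi:X\to\CC$ such that $\phi\circ f=R\circ\phi$ and $R^{-1}(\phi(X))=\phi(X)$.
\end{theorem}

Thus rational iteration is the only source of the examples noticed by Rad\'o. The theorem applies, for instance, to every periodic Fatou component of a transcendental meromorphic function on which the return map is proper and non-injective, including infinitely-connected Baker domains.

In Maskit's theorem, one coordinate serves for all automorphisms. For proper maps this is impossible.

\begin{theorem}[No simultaneous realization]\label{simultaneous}
There is a domain $X\subset\CC$ with finitely many proper holomorphic self-maps, of degrees one and two, such that no conformal embedding of $X$ into $\CC$ turns all of them into restrictions of rational maps.
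\end{theorem}

Theorem~\ref{proper} yields an intrinsic description of the dynamical systems that occur on Fatou domains. Combined with Theorem A, it provides each of them with a canonical model.

\begin{theorem}[Characterization of Fatou domains]\label{Fatou}
Let $f$ be a proper holomorphic self-map of degree $d\geq2$ of a hyperbolic domain $X\subset\CC$, and let $(R,\phi)$ be a rational model of degree $d$. Then $\phi(X)$ lies in a completely invariant attracting or parabolic Fatou domain $U$ of $R$. Moreover, for any $x\in X$:
\begin{enumerate}
\item[(1)] $U$ is attracting and $\phi(X)=U$ if and only if $f$ has a fixed point;
\item[(2)] $U$ is parabolic and $\phi(X)=U$ if and only if $f$ has no fixed point, the orbit of $x$ does not converge to a puncture of $X$, and $\dist_X(f^n(x),f^{n+1}(x))\to0$.
\end{enumerate}
In both cases, if $X$ is not simply-connected, then $f$ is conformally conjugate to the restriction of a simple map to its completely invariant domain, and this simple map is unique up to M\"obius conjugacy.
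\end{theorem}

A second application is a theorem of Thurston type. Thurston's theorem \cite{DH} and its extensions by Cui and Tan \cite{CT1,CT2} concern postcritical sets with finitely many accumulation points. The next result allows recurrent critical points, and it gives a conjugacy rather than a combinatorial equivalence.

\begin{theorem}[Topological characterization]\label{Cantor}
An orientation-preserving branched covering $F:S^2\to S^2$ of degree at least two is topologically conjugate to a rational map with Cantor Julia set if and only if there are a totally disconnected compact set $K$ and an open disk $D\subset S^2\sm K$ such that
\begin{enumerate}
\item[(1)] $F^{-1}(K)=K$, and $K$ contains no periodic critical point;
\item[(2)] $F(D)\subset D$, and every orbit in $S^2\sm K$ enters $D$;
\item[(3)] $F|_D$ is topologically conjugate to $z\mapsto z/2$ or $z\mapsto z^k$, $k\geq2$, on the unit disk, or to $z\mapsto z+1$ on the right half-plane.
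\end{enumerate}
\end{theorem}

For polynomials, related realization theorems for trees and for basins of infinity are due to DeMarco and McMullen \cite{DM} and to DeMarco and Pilgrim \cite{DP}, and Cantor Julia sets were characterized in \cite{KvS,QY}. Self-maps without fixed points have been studied through semiconjugacies to automorphisms, by Pommerenke \cite{Pom} and Cowen \cite{Cow} on the disk and by Marden and Pommerenke \cite{MP} on Riemann surfaces. Unbranched self-coverings are treated in \cite{FMT}. These semiconjugacies identify points with the same image, whereas a rational model retains the whole map.

When $f$ has a fixed point, Theorem~\ref{proper} follows from a quasiconformal surgery of the kind used in \cite{CP,McM,Shi}. The difficulty lies in the remaining case. There, no non-empty compact set is forward invariant. Also, $f$ need not extend to any boundary point, so there is no parabolic germ to perturb.

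We keep from \cite{GGP1} the idea of obtaining the model as a limit of attracting ones, and construct these in three stages. First, by counting short loops, we show that $f$ is eventually injective along the orbit of every compact set, unless the orbits converge to a puncture. Maskit's theorem then gives a semiconjugacy to $w\mapsto\lambda w$ or $w\mapsto w+1$. Second, we restrict to the orbit of one compact set. In the translation case this orbit stays in a horizontal strip, where an exponential map conjugates the translation to a contraction. The two cases therefore become the same, with no quasiconformal error. Third, we cut off the far end of the orbit along a single curve and attach a disk containing an attracting fixed point. Since the cut is connected, the resulting surfaces are planar and the surgery applies.

Section 2 treats maps with an attracting fixed point, and Section 3 linearizes maps without one. Theorems~\ref{proper} and~\ref{main} are proved in Section 4. Section 5 contains the example for Theorem~\ref{simultaneous}, and Section 6 derives Theorems~\ref{Fatou} and~\ref{Cantor}. Theorem A is used only in Section 6.

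We write $\dist_X$ for the hyperbolic distance in $X$, and set $\D_r=\{|w|<r\}$ and $\D=\D_1$. A \textbf{puncture} of $X$ is an isolated point of $\CC\sm X$. A domain is \textbf{smooth} if it is the interior of a compact subsurface of $\CC$ with smooth boundary. A Riemann surface is \textbf{planar} if it has genus zero. By Koebe's uniformization theorem, a connected planar surface is conformally equivalent to a domain in $\CC$.

\section{Rational models in the attracting case}

This section reduces the construction of a model to compact sets, and carries it out when there is an attracting fixed point. We begin with a topological observation.

\begin{lemma}\label{extension}
Let $X\subset\CC$ be a domain.
\begin{enumerate}
\item[(1)] A conformal embedding $\phi:X\to\CC$ agrees on every compact set with an orientation-preserving homeomorphism of $\CC$.
\item[(2)] A proper holomorphic map $f:X\to X$ of degree $d$ is $d$-extendable and has at most $2d-2$ critical points.
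\end{enumerate}
\end{lemma}

\begin{proof}
For (1), choose a smooth domain $W\Subset X$ containing the compact set. Extend $\phi|_{\overline W}$ over the complementary disks of $W$ by coning.

For (2), enlarge the compact set $L$ so that it is connected and contains a whole fiber of $f$. Choose a smooth domain $W\Subset X$ which contains $f(L)$ and has no critical value on its boundary. Every component of $W'=f^{-1}(W)$ maps onto $W$, and hence meets $L$. So $W'$ is a smooth domain. Each of its boundary curves covers a boundary curve of $W$. Coning extends $f|_{\overline{W'}}$ to a branched covering of $\CC$ of degree $d$. The bound on the critical points follows from the Riemann--Hurwitz formula.
\end{proof}

We use the following standard facts. The last one is contained in \cite[Theorem 5.2]{Mil}.

\medskip
\noindent(F1) Let $X_n$ be increasing domains with union $X$. If conformal embeddings $\phi_n:X_n\to\CC$ send three given points to $0,1,\infty$, then a subsequence converges locally uniformly to a conformal embedding of $X$.

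\smallskip
\noindent(F2) A sequence of rational maps of degree at most $d$ has a subsequence that converges, locally uniformly outside a finite set, to a possibly constant rational map of degree at most $d$.

\smallskip
\noindent(F3) The iterates of a non-injective holomorphic self-map of a hyperbolic Riemann surface either converge to an attracting fixed point or leave every compact set. In both cases they do so uniformly on compact sets.

\begin{lemma}\label{limit}
Let $f$ be a non-constant holomorphic self-map of a domain $X$. Suppose that every compact subset of $X$ lies in a subdomain $W$ such that $f(W)\subset W$ and $(f,W)$ has a rational model of degree at most $d$. Then $(f,X)$ has a rational model of degree at most $d$.
\end{lemma}

\begin{proof}
Exhaust $X$ by domains $X_n\Subset X$, and take models $(R_n,\phi_n)$ on invariant domains containing $\overline{X_n}$. After M\"obius conjugation, the $\phi_n$ are normalized as in (F1). Pass to limits $\phi$ and $R$ by (F1) and (F2). Then $\phi\circ f=R\circ\phi$ outside a finite set, and hence everywhere.
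\end{proof}

\begin{proposition}\label{attracting}
Let $M\subset M'$ be domains in $\CC$, and let $F:M'\to M$ be a proper holomorphic map of degree at most $d$ with an attracting fixed point $a$. Then $(F,M)$ has a rational model of degree at most $d$.
\end{proposition}

\begin{proof}
If $\CC\sm M$ is finite, then $F$ is rational by Picard's theorem. So assume that $M$ is hyperbolic. By the Schwarz--Pick lemma, $\dist_M(F(z),a)<\dist_M(z,a)$ for $z\in M\sm\{a\}$. Hence $F$ maps each closed hyperbolic ball about $a$ into a smaller one. Given a compact set $L\subset M$, we can therefore choose, between two such balls, a smooth domain $W$ with
\[
L\subset W\Subset M,\qquad F(\overline W)\subset W,
\]
and with no critical value on $\partial W$. Let $W'$ be the component of $F^{-1}(W)$ containing $\overline W$. It is a smooth domain, and $F:W'\to W$ is proper of some degree $d'\leq d$.

Let $D_i$ and $D_j'$ be the components of $\CC\sm\overline W$ and of $\CC\sm\overline{W'}$, respectively. Each $\overline{D_j'}$ lies in one of the $D_i$. The map $F$ sends $\partial D_j'$ onto some $\partial D_{i(j)}$ by a covering of degree $d_j$. Choose smooth Jordan domains $E_i\Subset D_i$ whose union contains every $\overline{D_j'}$, and smooth Jordan domains $E_j'\Subset D_j'$. Define $G:\CC\to\CC$ as follows.
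\begin{itemize}
\item On $\overline{W'}$, set $G=F$.
\item On $E_j'$, let $G$ be a proper holomorphic map onto $E_{i(j)}$ of degree $d_j$.
\item On the annulus $A_j=\overline{D_j'}\sm E_j'$, let $G$ be a smooth covering of $\overline{D_{i(j)}}\sm E_{i(j)}$ with the boundary values already given.
\end{itemize}
Then $G$ is quasiregular of degree $d'$, and it is holomorphic outside $A=\bigcup_jA_j$. By the choice of the $E_i$,
\[
G(A)\subset W',\qquad G(W')\subset W',\qquad A\cap W'=\emptyset.
\]
Thus each orbit meets $A$ at most once. On $G^{-n}(A)$, $n\geq0$, pull back the standard complex structure by $G^{n+1}$, and keep the standard structure elsewhere. The result is $G$-invariant, has bounded dilatation, and is standard on $W'$. The measurable Riemann mapping theorem gives a quasiconformal homeomorphism $\phi$ of $\CC$, conformal on $W'$, such that $R=\phi\circ G\circ\phi^{-1}$ is rational. So $(F,W)$ has a rational model of degree $d'$, and Lemma~\ref{limit} applies.
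\end{proof}

\section{Linearization of a map without fixed points}

In this section $X\subset\CC$ is a hyperbolic domain, and $f:X\to X$ is a proper holomorphic map of degree $d\geq2$ without fixed points. By (F3), the orbits leave every compact set. By Lemma~\ref{extension}, $f$ has finitely many critical values.

\begin{lemma}\label{dichotomy}
At least one of the following holds.
\begin{enumerate}
\item[(1)] All orbits converge to a puncture of $X$.
\item[(2)] For every compact set $L\subset X$, the map $f$ is injective on $f^n(L)$ for all large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that (2) fails for $L$. Choose $x_0\in X$ and $\rho>0$ so that $L$ lies in the hyperbolic ball of radius $\rho$ about $x_0$. Set $x_n=f^n(x_0)$. For $n\geq n_0$, say, the closed ball of radius $3\rho$ about $x_{n+1}$ contains no critical value.

\begin{claim}\label{homotopy}
Let $n\geq n_0$, and let $\beta,\beta'$ be paths starting at $x_n$ of hyperbolic length at most $3\rho$. If $f\circ\beta$ and $f\circ\beta'$ are homotopic with fixed endpoints, then so are $\beta$ and $\beta'$. In particular, they end at the same point.
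\end{claim}

\begin{proof}
The image paths have length at most $3\rho$. Balls in the universal cover are convex, so the homotopy can be chosen in the closed ball of radius $3\rho$ about $x_{n+1}$. It then avoids the critical values, and lifts under $f$.
\end{proof}

Let $\mathcal L_n\subset\pi_1(X,x_n)$ be the finite set of classes of loops of length at most $2\rho$. By the claim, $f_*:\mathcal L_n\to\mathcal L_{n+1}$ is injective for $n\geq n_0$.

Suppose that $n\geq n_0$ and that $y\neq y'$ are points of $f^n(L)$ with $f(y)=f(y')$. Join $x_n$ to them by paths $\beta,\beta'$ of length at most $\rho$. The loop $(f\circ\beta)\cdot(f\circ\beta')^{-1}$ defines an element of $\mathcal L_{n+1}$. If this element were the image of a loop $\gamma$ of length at most $2\rho$, then Claim~\ref{homotopy}, applied to $\beta$ and $\gamma\cdot\beta'$, would give $y=y'$. Hence $\#\mathcal L_{n+1}>\#\mathcal L_n$. This happens for infinitely many $n$, so $\#\mathcal L_n\to\infty$.

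Let $r(x)$ denote the injectivity radius of $X$ at $x$. In the universal cover, a ball of radius $2\rho+\delta$ contains $\#\mathcal L_n$ disjoint balls of radius $\delta$ whenever $r(x_n)\geq\delta$. Comparing areas gives $r(x_n)\to0$. The distances $\dist_X(x_n,x_{n+1})$ are bounded, and
\[
\sinh r(y)\leq e^{\dist_X(x,y)}\sinh r(x)\qquad(x,y\in X).
\]
So $r$ tends to $0$ uniformly on shortest paths from $x_n$ to $x_{n+1}$. All but finitely many $x_n$ therefore lie in one component of the thin part of $X$. Collars of closed geodesics are relatively compact, so this component is a cusp, and $x_n$ converges to a puncture. Every other orbit stays at bounded hyperbolic distance from $x_n$, and hence has the same limit.
\end{proof}

\subsection{The case of a puncture}

\begin{lemma}\label{puncture}
In case (1) of Lemma~\ref{dichotomy}, $(f,X)$ has a rational model of degree at most $d$.
\end{lemma}

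\begin{proof}
Let $a$ be the puncture, and let $D^*\subset X$ be a small punctured disk about $a$ without critical values. Each component of $f^{-1}(D^*)$ is a finite cover of $D^*$. It is thus a punctured neighborhood of a puncture of $X$ at which $f$ tends to $a$. Let $A$ be the finite set of these punctures. Then $f$ extends to a proper map $F:X\cup A\to X\cup\{a\}$ of degree $d$. The orbits converge to $a$, so $a\in A$.

If $\CC\sm X$ is finite, then $f$ is rational. Otherwise $X\cup\{a\}$ is hyperbolic, and the fixed point $a$ is attracting by (F3). Proposition~\ref{attracting} then applies.
\end{proof}

\subsection{The eventually injective case}

The next construction is the method of normalized iterates \cite{Pom,MP}, combined with Maskit's theorem.

\begin{proposition}\label{linear}
In case (2) of Lemma~\ref{dichotomy}, there is a holomorphic function $\Phi:X\to\mathbb C$ with the following properties.
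\begin{enumerate}
\item[(1)] For every compact set $L\subset X$, the function $\Phi$ is injective on $f^n(L)$ for all large $n$.
\item[(2)] Either $\Phi\circ f=\Phi+1$, or $\Phi$ has no zeros and $\Phi\circ f=\lambda\Phi$ with $0<|\lambda|<1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Exhaust $X$ by domains $X_j\Subset X$. Choose increasing integers $n_j$ such that $f$ is injective on $f^n(X_j)$ for $n\geq n_j$. Then every iterate of $f$ is injective on the domain $f^{n_j}(X_j)$.

Take three points of $X_1$ with distinct images under $f^{n_1}$. For $n\geq n_1$, let $A_n$ be the M\"obius transformation sending their images under $f^n$ to $0,1,\infty$. Apply (F1) to the maps $A_n\circ f^{n-n_j}$ on $f^{n_j}(X_j)$, and take a diagonal subsequence. Along it, $A_n\circ f^n$ converges to a holomorphic map $\Phi:X\to\CC$. On $X_j$, this map is $f^{n_j}$ followed by a conformal embedding. Therefore
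\begin{equation}\label{fibers}
\Phi(x)=\Phi(y)\quad\Longleftrightarrow\quad f^n(x)=f^n(y)\ \text{for some }n\geq0.
\end{equation}
This implies (1).

By \eqref{fibers} and the surjectivity of $f$, the formula $T\circ\Phi=\Phi\circ f$ defines a bijection $T$ of the domain $\Omega=\Phi(X)$. It is continuous because $\Phi$ is open, and holomorphic because $T\circ\Phi$ is. By Maskit's theorem, after composing $\Phi$ with a conformal map we may assume that $T$ is a M\"obius transformation.

There is no non-empty compact set $C\subset\Omega$ with $T(C)=C$. Indeed, given such a set, choose a compact set $L\subset X$ with $\Phi(L)=C$. Then $\Phi$ maps both $f^n(L)$ and $f^{n+1}(L)$ onto $C$. By (1), it is injective on their union for large $n$. Hence $f^{n+1}(L)=f^n(L)$, although the orbits leave every compact set.

It follows that $\Omega$ contains no fixed point of $T$. Also, $T$ is not elliptic, since an open set invariant under a rotation contains the closure of each of its orbits. So $T$ is parabolic or loxodromic, and a M\"obius change of coordinate gives (2).
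\end{proof}

\section{Rational realization}

We now attach an attracting disk to the orbit of a compact set. We then pass to the limit to prove Theorem~\ref{proper}, and deduce Theorem~\ref{main}.

\subsection{Attaching an attracting disk}

\begin{proposition}\label{attach}
Let $f$ be a proper holomorphic self-map of degree $d$ of a domain $X\subset\CC$. Let $X_0\subset X$ be an open set with $f^{-1}(X_0)=X_0$. Let $\Phi:X_0\to\mathbb C^*$ be holomorphic, with $\Phi\circ f=\lambda\Phi$ and $0<|\lambda|<1$. Assume that, for every compact set $L\subset X_0$, the function $\Phi$ is injective on $f^n(L)$ for all large $n$.

If $O\Subset X_0$ is a domain containing a point $x_0$ and its image $f(x_0)$, then $O^+=\bigcup_{n\geq0}f^n(O)$ is a domain, and $(f,O^+)$ has a rational model of degree at most $d$.
\end{proposition}

\begin{proof}
Consecutive sets $f^n(O)$ intersect, so $O^+$ is connected. The injectivity assumption implies that $\Phi$ is an open map. The rest of the proof has four steps.

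\medskip
\noindent\textbf{Step 1. Choice of the cut.}

Let $p:\mathbb C^*\to\mathbb T=\mathbb C^*/(w\sim\lambda w)$ be the projection. Choose a compact connected smooth subsurface $\Sigma\subset p(\Phi(X_0))$ whose interior contains $p(\Phi(\overline O))$. Set
\[
Z=p^{-1}(\inte\Sigma).
\]
Multiplication by the powers of $\lambda$ permutes the components of $Z$ transitively. One component contains both $\Phi(x_0)$ and $\lambda\Phi(x_0)$. Hence $Z$ is connected.

\begin{claim}\label{cut}
There is a smooth Jordan domain $\Delta\Subset\mathbb C$ containing $0$ such that $\lambda\overline\Delta\subset\Delta$ and $Z\cap\partial\Delta$ is either all of $\partial\Delta$ or a single open arc.
\end{claim}

\begin{proof}
Let $m=p(\partial\D)$. The cyclic covering $p$ corresponds to the homomorphism $\pi_1(\mathbb T)\to\mathbb Z$ given by the intersection number with $m$. As $Z$ is connected, some loop in $\Sigma$ has intersection number one with $m$. In particular, $\Sigma$ does not lie in a disk. So every null-homotopic boundary curve of $\Sigma$ bounds a disk of $\mathbb T\sm\Sigma$. The other boundary curves, if there are any, cut $\mathbb T$ into annuli, one of which contains $\inte\Sigma$.

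Thus $\Sigma$ is obtained by removing finitely many disks with disjoint closures, either from $\mathbb T$ or from a closed essential annulus. In the second case, the core of the annulus has intersection number $\pm1$ with $m$. We may then isotope $m$ so that it crosses the annulus in a single arc. In both cases, push $m$ off the closed disks. Let $\Delta$ be the Jordan domain bounded by a lift of the resulting curve. The lifts $\partial\Delta$ and $\lambda\partial\Delta$ are disjoint and surround $0$, so $\lambda\overline\Delta\subset\Delta$.
\end{proof}

\noindent\textbf{Step 2. An inverse branch of $\Phi$.}

Choose a compact set $L\subset X_0$ with $\overline O\subset\inte L$ and $\Sigma\subset p(\Phi(\inte L))$. There is $k_0$ such that $\lambda^k\Phi(L)\cap\Phi(L)=\emptyset$ for $k>k_0$. Choose $N$ so that $\Phi$ is injective on $f^n(L\cup f(L)\cup\dots\cup f^{k_0}(L))$ for all $n\geq N$. Then $\Phi$ is injective on the forward invariant open set
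\[
V=\bigcup_{n\geq N}f^n(\inte L).
\]
Every $w\in Z$ equals $\lambda^n\Phi(x)$ for some $x\in\inte L$ and $n\in\mathbb Z$, and $n\geq N$ when $|w|$ is small. Hence $Z\cap\D_r\subset\Phi(V)$ for small $r>0$. We also take $r$ so small that $|\Phi|\geq r$ on $\bigcup_{n<N}f^n(L)$ and at the finitely many critical values of $f$ in $X_0$.

Let $s:Z\cap\D_r\to V$ be the inverse of $\Phi$. Since $\Phi(O^+)\subset Z$, we have
\begin{equation}\label{section}
f(s(w))=s(\lambda w),\qquad\text{and}\qquad y=s(\Phi(y))\ \text{ if } y\in O^+ \text{ and } |\Phi(y)|<r.
\end{equation}
Replacing $\Delta$ by $\lambda^k\Delta$ for large $k$, we may assume that $\lambda^{-1}\overline\Delta\subset\D_r$.

\medskip
\noindent\textbf{Step 3. Cutting and gluing.}

The open set $Y=\Phi^{-1}(Z)$ is completely invariant, so $f:Y\to Y$ is proper. Set
\[
P=s(Z\cap\Delta),\qquad\alpha=s(Z\cap\partial\Delta).
\]
The set $P\cup\alpha$ is closed in $Y$. Indeed, if $w_k\in Z\cap\overline\Delta$ and $s(w_k)\to y\in Y$, then $w_k\to\Phi(y)\in Z\cap\overline\Delta$, and so $y=s(\Phi(y))$. Thus $Y\sm P$ is a bordered Riemann surface, possibly disconnected, with border $\alpha$. By Claim~\ref{cut}, $\alpha$ is a circle or an open arc. Glue $\Delta\cup\Phi(\alpha)$ to this surface along $\alpha$ by $\Phi$. We obtain a Riemann surface
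\[
S=(Y\sm P)\sqcup\Delta,
\]
on which $\Phi$ and the coordinate of $\Delta$ together form a chart near $\alpha$.

The curve $\alpha$ contains no critical value. Hence $Y\sm f^{-1}(P)$ is a bordered surface with border $f^{-1}(\alpha)$. Each component $\beta$ of this border covers $\alpha$ with some degree $k_\beta$. We have $\sum_\beta k_\beta=d$, and all $k_\beta$ equal $1$ if $\alpha$ is an arc. Let $\Delta_\beta$ be a copy of the Jordan domain $\{\zeta:\zeta^{k_\beta}\in\Delta\}$. Near $\beta$ there is a holomorphic branch of $(\Phi\circ f)^{1/k_\beta}$. It maps $\beta$ homeomorphically onto $\partial\Delta_\beta$ or onto an open arc of it. Gluing by these branches, we obtain a Riemann surface
\[
S'=\bigl(Y\sm f^{-1}(P)\bigr)\sqcup\bigsqcup_\beta\Delta_\beta.
\]
Each $\Delta_\beta$ is attached along one border component only. It either caps a border circle or adds a collar to a border arc. Neither operation creates genus, and $Y\subset\CC$. Hence every component of $S'$ is planar.

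Define $F:S'\to S$ by $F=f$ on $Y\sm f^{-1}(P)$ and by $F(\zeta)=\zeta^{k_\beta}$ on $\Delta_\beta$. This map is holomorphic. It is proper, because it is proper over each of the closed sets $Y\sm P$ and $\Delta\cup\alpha$. Every point has $d$ preimages, counted with multiplicity.

The curve $\beta_0=s(Z\cap\lambda^{-1}\partial\Delta)$ is mapped homeomorphically onto $\alpha$. So it is one of the components $\beta$, and $k_{\beta_0}=1$. We identify $\Delta_{\beta_0}$ with $\lambda^{-1}\Delta$ through the coordinate $w=\zeta/\lambda$. In this coordinate, the gluing map along $\beta_0$ is $\Phi$, and $F(w)=\lambda w$.

\medskip
\noindent\textbf{Step 4. Recovering a self-map.}

Define $\iota:O^+\to S$ to be the identity on $O^+\sm P$ and $\Phi$ on $O^+\cap P$. It is a conformal embedding, and its image meets $\Delta$. Hence
\[
M=\iota(O^+)\cup\Delta=(O^+\sm P)\sqcup\Delta
\]
is a connected open subset of $S$. Define $j:M\to S'$ by
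\[
j(y)=\begin{cases}
y\in\Delta_{\beta_0}, & y\in\Delta,\\
\Phi(y)\in\Delta_{\beta_0}, & y\in O^+\sm P,\ \Phi(y)\in\lambda^{-1}\Delta,\\
y\in Y\sm f^{-1}(P), & y\in O^+\sm P,\ \Phi(y)\notin\lambda^{-1}\Delta.
\end{cases}
\]
By \eqref{section}, a point $y$ in the second line is determined by $\Phi(y)$, and $\Phi(y)\notin\Delta$. So $j$ is injective. Again by \eqref{section}, the first and second lines meet only along $\alpha$, and the second and third only along $\beta_0$. Near both curves, $j$ is the identity in the gluing charts. Thus $j$ is a conformal embedding. From the definitions and \eqref{section},
\[
F\circ j\circ\iota=\iota\circ f\quad\text{on }O^+,\qquad F(j(w))=\lambda w\quad\text{for }w\in\Delta.
\]
In particular, $F(j(M))\subset M$. Let $M'$ be the component of $F^{-1}(M)$ containing $j(M)$. It is planar, so we regard it as a domain in $\CC$. The map
\[
j\circ F:M'\longrightarrow j(M)\subset M'
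\]
is proper of degree at most $d$. It has a fixed point $j(0)$ with multiplier $\lambda$. By Proposition~\ref{attracting}, $(j\circ F,j(M))$ has a rational model $(R,\phi)$ of degree at most $d$. Then $(R,\phi\circ j\circ\iota)$ is a rational model of $(f,O^+)$.
\end{proof}

\subsection{Proper maps}

\begin{proof}[Proof of Theorem~\ref{proper}]
We first show that $X$ is planar. Suppose that its genus $g$ is positive. As $X$ is not a torus, it is hyperbolic. Let $H$ be the quotient of $H_1(X;\mathbb Q)$ by the kernel of the intersection form. It has dimension $2g$. The push-forward $f_*$ and the transfer $f^!$, which takes full preimages of cycles, satisfy
\[
\langle f^!a,b\rangle=\langle a,f_*b\rangle,\qquad f_*f^!=d\cdot\mathrm{id}.
\]
By the first identity, both act on $H$. As $H$ is finite-dimensional, the second gives $f^!f_*=d\cdot\mathrm{id}$ on $H$. So $f_*$ is injective on $H$. On the other hand, let $a$ be any loop. By (F3), for large $n$ the loop $f^n(a)$ is either null-homotopic or disjoint from a fixed finite set of loops spanning $H$. In both cases it is zero in $H$. This is a contradiction.

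We may thus assume that $X\subset\CC$. We claim that $(f,X)$ has a rational model of degree at most $d$. If $X$ is not hyperbolic, then $f$ is rational by Picard's theorem. If $X$ is hyperbolic and $f$ has a fixed point, use (F3) and Proposition~\ref{attracting} with $M=M'=X$. By Lemmas~\ref{dichotomy} and~\ref{puncture}, it remains to treat the case in which Proposition~\ref{linear} provides a function $\Phi$.

Any compact subset of $X$ lies in a domain $O\Subset X$ that contains a point together with its image. If $\Phi\circ f=\lambda\Phi$, apply Proposition~\ref{attach} with $X_0=X$. If $\Phi\circ f=\Phi+1$, choose $h>0$ such that $|\operatorname{Im}\Phi|<h$ on $\overline O$. Set
\[
X_0=\{x\in X:|\operatorname{Im}\Phi(x)|<h\},\qquad\Phi_0=e^{-\Phi/h},\qquad\lambda=e^{-1/h}.
\]
Then $X_0$ is completely invariant and $\Phi_0\circ f=\lambda\Phi_0$. The function $e^{-w/h}$ is injective on the strip $|\operatorname{Im}w|<h$, so Proposition~\ref{attach} applies to $\Phi_0$. In both cases $(f,O^+)$ has a rational model of degree at most $d$. Lemma~\ref{limit} now proves the claim.

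Let $(R,\phi)$ be such a model. Every point of $\phi(X)$ has $d$ preimages under $R$ in $\phi(X)$, counted with multiplicity. Hence $\deg R=d$ and $R^{-1}(\phi(X))=\phi(X)$.
\end{proof}

\subsection{Extendable maps}

\begin{lemma}\label{enlarge}
Let $f$ be a non-constant $d$-extendable holomorphic self-map of a domain $X$. Then there are a domain $X'$, a conformal embedding $\psi:X\to X'$, and a $d$-extendable holomorphic map $f':X'\to X'$ such that $f'\circ\psi=\psi\circ f$ and $f'$ maps $X'$ properly onto $\psi(X)$ with degree at most $d$.
\end{lemma}

\begin{proof}
Exhaust $X$ by domains $W_n\Subset X$. Let $F_n$ be a branched covering of degree at most $d$ which agrees with $f$ on $\overline{W_n}$. Pulling back the complex structure by $F_n$ and uniformizing, we write $F_n=Q_n\circ\psi_n$, with $Q_n$ rational and $\psi_n$ a homeomorphism. Since $F_n$ is holomorphic on $W_n$, so is $\psi_n$. Normalize the $\psi_n$, and apply (F1) and (F2). In the limit $f=Q\circ\psi$, where $\psi$ is a conformal embedding of $X$ and $Q$ is a non-constant rational map of degree at most $d$.

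Let $X'$ be the component of $Q^{-1}(X)$ containing $\psi(X)$, and set $f'=\psi\circ Q$. This map is $d$-extendable by Lemma~\ref{extension}(1). The other properties are immediate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $(R,\phi)$ be a rational model of degree at most $d$, and let $L\subset X$ be compact. By Lemma~\ref{extension}(1), $\phi$ agrees on $L\cup f(L)$ with an orientation-preserving homeomorphism $H$ of $\CC$. Then $H^{-1}\circ R\circ H=f$ on $L$. So $f$ is $d$-extendable.

Conversely, suppose that $f$ is $d$-extendable. Apply Lemma~\ref{enlarge} repeatedly, identifying each domain with its image in the next. We obtain planar surfaces
\[
X=X_0\subset X_1\subset X_2\subset\cdots.
\]
Their union $\widetilde X$ is a connected planar Riemann surface. It has a holomorphic self-map $\widetilde f$ which extends $f$, such that $\widetilde f:X_{n+1}\to X_n$ is proper of some degree $d_n\leq d$.

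The sequence $d_n$ is non-decreasing, so it equals a constant $\widetilde d$ for $n\geq n_0$. For $m\geq n\geq n_0$, a point of $X_n$ has exactly $\widetilde d$ preimages in $X_{n+1}$ and exactly $\widetilde d$ in $X_{m+1}$, counted with multiplicity. Hence $\widetilde f^{-1}(X_n)=X_{n+1}$, and $\widetilde f$ is a proper self-map of $\widetilde X$ of degree $\widetilde d$. It has a rational model of degree $\widetilde d$, by Maskit's theorem if $\widetilde d=1$ and by Theorem~\ref{proper} otherwise. Restricting this model to $X$ completes the proof.
\end{proof}

Connectedness cannot be dropped from Theorem~\ref{main}. On a union of disjoint round disks, contract each disk towards its center. This map is $1$-extendable, but it can have any number of attracting fixed points.

Finite genus cannot be dropped from Theorem~\ref{proper}. In the attracting cylinder of $z+z^2$, choose a small closed disk missing the critical orbit. Replace each of its lifts to the parabolic basin by a copy of the same handle. The map extends to a proper self-map of degree two of a surface of infinite genus.

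\section{Failure of simultaneous realization}

In this section we construct the domain of Theorem~\ref{simultaneous}. We start with proper maps between several disks and annuli. An abstract form of Klein--Maskit combination then makes all these surfaces isomorphic.

\begin{proof}[Proof of Theorem~\ref{simultaneous}]
\textbf{Step 1. The blocks.}
Let $\Gamma$ be a Fuchsian group acting on $\D$, freely generated by $\sigma_1,\dots,\sigma_4$. It is torsion-free, so it acts freely. Let $B_0$ and $B_5$ be two copies of $\D$, and set
\[
B_i=\{(u,v)\in\D^2:v^2=\sigma_i(u^2)\},\qquad1\leq i\leq4.
\]
Since $\sigma_i(0)\neq0$, the function $\sigma_i(u^2)$ has exactly two zeros in $\D$, both simple. Thus $B_i$ is a double cover of $\D$ branched over two points, that is, an annulus. Consider the maps $\sigma_i^{\pm1}:B_0\to B_0$ together with
\[
\begin{array}{lll}
h:B_5\to B_0, & h(w)=w^2, &\\
\tau:B_5\to B_5, & \tau(w)=-w, &\\
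p_i,q_i:B_i\to B_5, & p_i(u,v)=u, & q_i(u,v)=v,\\
\rho_i:B_i\to B_i, & \rho_i(u,v)=(-u,-v). &
\end{array}
\]
They are proper, of degree one or two, and they satisfy
\begin{equation}\label{relations}
h\circ q_i=\sigma_i\circ h\circ p_i,\qquad p_i\circ\rho_i=\tau\circ p_i,\qquad q_i\circ\rho_i=\tau\circ q_i.
\end{equation}
Let $\pi_0:B_0\to\D/\Gamma$ be the projection. Set $\pi_5=\pi_0\circ h$ and $\pi_i=\pi_5\circ p_i=\pi_5\circ q_i$. Every map $e:B_k\to B_l$ in our list satisfies $\pi_l\circ e=\pi_k$. Each $\pi_k$ is an unbranched covering over the complement of the point $\pi_0(0)$.

\medskip
\noindent\textbf{Step 2. Combining the blocks.}
In $\D/\Gamma$, choose ten disjoint closed coordinate disks $D_j^\pm=\{|t|\leq1\}$, $1\leq j\leq5$, which miss $\pi_0(0)$. Remove the interiors of all their lifts from $B_k$. What remains is a connected planar bordered surface $B_k^\circ$. Each of its border circles has a type $(j,\pm)$ and a coordinate $t$. For each $j$, mark one circle $c_j^+$ of type $(j,+)$ on $B_0^\circ$ and one circle $c_j^-$ of type $(j,-)$ on $B_j^\circ$.

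Starting from $B_k^\circ$, apply the following rules to all unglued circles, and repeat indefinitely.
\begin{itemize}
\item To a circle of type $(j,+)$, glue a new copy of $B_j^\circ$ along $c_j^-$.
\item To a circle of type $(j,-)$, glue a new copy of $B_0^\circ$ along $c_j^+$.
\end{itemize}
The gluing map is always $t\mapsto1/t$. The result is a connected Riemann surface $X_k$. It is planar, because the pieces are planar and are joined along circles in the pattern of a tree.

The whole surface attached to a border circle of $B_k^\circ$ depends only on the type $(j,\pm)$ of that circle. Denote it by $A_j^\pm$. Cutting $X_0$ along the circle $c_j^+$ of its initial piece leaves $A_j^+$ on the outer side and a copy of $A_j^-$ on the inner side. Cutting $X_j$ along $c_j^-$ leaves the same two surfaces, glued in the same way. Hence $X_j$ is conformally equivalent to $X_0$.

Each map $e:B_k\to B_l$ in our list satisfies $e^{-1}(B_l^\circ)=B_k^\circ$. It sends each border circle homeomorphically onto a circle of the same type, and it preserves $t$. Extend it by the identity between the attached copies of $A_j^\pm$. This gives a proper holomorphic map $X_k\to X_l$ of the same degree. The extension respects composition. So \eqref{relations} still holds, $\tau$ and $\rho_i$ are involutions, and the $\sigma_i$ freely generate a group of automorphisms of $X_0$.

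Fix identifications of all the $X_k$ with one domain $X$. Our maps become proper self-maps of $X$.

\medskip
\noindent\textbf{Step 3. The obstruction.}
Suppose that $X$ is embedded in $\CC$ so that all these maps are rational. Then \eqref{relations} holds on $\CC$. The maps $\sigma_i$, $\tau$ and $\rho_i$ have rational inverses, so they are M\"obius transformations. The involution $\tau$ has two fixed points. One is the point $c=0\in B_5^\circ$; call the other $c'$. Set $a=h(c)$ and $b=h(c')$. The point $a$ is $0\in B_0^\circ$, so its stabilizer in $\Gamma$ is trivial.

Let $y\in\CC$ be a fixed point of $\rho_i$. By \eqref{relations}, both $p_i(y)$ and $q_i(y)$ are fixed by $\tau$, and $\sigma_i(h(p_i(y)))=h(q_i(y))$. Thus $\sigma_i$ maps a point of $\{a,b\}$ into $\{a,b\}$.

Now $\sigma_i(a)\neq a$ for all $i$. Each of the equations $\sigma_i(a)=b$ and $\sigma_i^{-1}(a)=b$ holds for at most one $i$. Hence at least two of the four generators fix $b$. But M\"obius transformations with a common fixed point generate a solvable group, while these two generate a free group of rank two. This is a contradiction.
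\end{proof}

\section{Fatou domains and Cantor Julia sets}

We finish by deriving Theorems~\ref{Fatou} and~\ref{Cantor} from Theorem~\ref{proper} and Theorem A.

\begin{proof}[Proof of Theorem~\ref{Fatou}]
A conformal map extends across punctures, so we may assume that $\phi$ is the identity. Counting preimages shows that $X$ is completely invariant under $R$. By Montel's theorem, $X$ lies in a fixed Fatou domain $U$. The degree of $R$ on $U$ is $d$. So $U$ is completely invariant, and it is attracting or parabolic. Let $a$ be the associated fixed point, which we place at $0$. The set $E=U\sm X$ is closed in $U$ and completely invariant.

The map $f$ has a fixed point if and only if $U$ is attracting and $a\in X$. In that case every orbit in $U$ enters $X$, so $X=U$. This proves (1).

If $X=U$ is parabolic, then $f$ has no fixed point. The domain has no punctures, because the Julia set is perfect. Every orbit enters a petal on which $f$ is conjugate to $w\mapsto w+1$ on a right half-plane. Hence $\dist_X(f^n(x),f^{n+1}(x))\to0$.

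Conversely, assume the three conditions in (2). Then $a\notin X$.

\begin{claim}
Every point of $E$ is an iterated preimage of $a$.
\end{claim}

\begin{proof}
Suppose that $e\in E$ is not. First let $a$ be superattracting, of local degree $k$. In a B\"ottcher coordinate, $E$ is invariant under rotation by all $k^m$-th roots of unity, $m\geq1$. Being closed, it contains the circle about $a$ through $R^n(e)$ for every large $n$. Such a circle separates $x$ from the tail of its orbit. This contradicts the connectedness of $X$.

In the other cases, for large $n$ let $A_n$ be the affine map sending $R^n(e)$ and $R^{n+1}(e)$ to $0$ and $1$. The limit formulas for the Koenigs and Fatou coordinates \cite[Sections 8 and 10]{Mil} show that $A_n\circ R^n$ converges on $U$. If $\Psi$ denotes that coordinate, the limit is
\[
\chi=\frac{\Psi-\Psi(e)}{\Psi(R(e))-\Psi(e)}.
\]
The domain $A_n(X)$ omits $0$, $1$ and $A_n(R^{n+2}(e))$. The last point tends to $1+R'(a)\notin\{0,1\}$. So for large $n$ the hyperbolic metric of $A_n(X)$ is at least a fixed multiple of the spherical metric. The points $A_n(R^n(x))$ and $A_n(R^{n+1}(x))$ tend to $\chi(x)$ and $\chi(R(x))$. These limits are distinct, since $x$ is not an iterated preimage of $a$. Hence $\dist_X(f^n(x),f^{n+1}(x))$ does not tend to $0$, a contradiction.
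\end{proof}

If $U$ were attracting, the claim would make $a$ a puncture of $X$, and the orbit of $x$ would converge to it. So $U$ is parabolic. Then $U$ contains no iterated preimage of $a$, and $E=\emptyset$. This proves (2). The last assertion follows from Theorem A applied to $(R,U)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Cantor}]
If a rational map has a Cantor Julia set, its Fatou set is a single attracting or parabolic domain. Take $K$ to be the Julia set. Take $D$ to be a Koenigs disk, a B\"ottcher disk or an attracting petal. Then (1)--(3) hold.

Conversely, assume (1)--(3). The set $X=S^2\sm K$ is connected. Give $D$ the complex structure provided by (3), and pull it back to $F^{-n}(D)$ by $F^n$. These structures are compatible, because $F$ is holomorphic on $D$. By (2), they make $X$ a planar Riemann surface on which $F$ is a proper holomorphic map.

Let $(R,\phi)$ be given by Theorem~\ref{proper}. By (2) and (3), $\phi(X)$ contains no repelling periodic point, so it is hyperbolic. Let $U\supset\phi(X)$ be the Fatou domain of Theorem~\ref{Fatou}. We show that $\phi(X)=U$. In the first two cases of (3), this is Theorem~\ref{Fatou}(1).

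In the third case, $F$ has no fixed point in $X$, and the hyperbolic distance between consecutive points of an orbit tends to $0$. Suppose that an orbit converges to a puncture. Since the Julia set is perfect, $U$ is then attracting. All iterates of $R$ are injective on the open set $\phi(D)$. So the multiplier $\lambda$ is non-zero, and the Koenigs function is injective on $\phi(D)$. In the half-plane coordinate on $D$, this function satisfies $\Psi(w+1)=\lambda\Psi(w)$. The equation extends it to an injective entire function, which must be affine. This is impossible for $\lambda\neq1$. Hence Theorem~\ref{Fatou}(2) gives $\phi(X)=U$.

The set $K$ is non-empty because $X$ is hyperbolic. It is not a single point, since that point would be fixed and critical. So $X$ is not simply-connected, and by Theorem A we may assume that $R$ is simple. The homeomorphism $\phi:X\to U$ identifies the ends of these surfaces. It thus gives a bijection $\kappa\mapsto C_\kappa$ from $K$ to the set of components of $\CC\sm U$, such that $x\to\kappa$ if and only if $\phi(x)$ approaches $C_\kappa$.

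Suppose that the Julia set $J(R)=\partial U$ has a non-singleton component. As $R$ is simple, it then has a superattracting Fatou domain $B\neq U$ of some period $m$. Let $C_\kappa$ contain $\overline B$. Choose $z\in\partial B$ which is not a critical value of $R^m$. The degree of $R^m$ on $B$ is at least two, so $z$ has two distinct preimages $z',z''\in\partial B$ under $R^m$. Points of $U$ close to $z$ have preimages in $U$ close to both $z'$ and $z''$. Therefore $F^m(\kappa)=\kappa$, and $F^m$ is not injective on any neighborhood of $\kappa$. So the cycle of $\kappa$ contains a critical point, contrary to (1).

Thus $J(R)$ is a Cantor set, and $U=\CC\sm J(R)$. Every $C_\kappa$ is a point, so $\phi$ extends to a homeomorphism $S^2\to\CC$ between the end compactifications. By continuity, it conjugates $F$ to $R$.
\end{proof}

\begin{thebibliography}{GGP2}

\bibitem[Bea]{Bea} A. F. Beardon, \emph{Iteration of Rational Functions}, Graduate Texts in Mathematics 132, Springer, 1991.

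\bibitem[Cow]{Cow} C. C. Cowen, Iteration and the solution of functional equations for functions analytic in the unit disk, \emph{Trans. Amer. Math. Soc.} 265 (1981), 69--95.

\bibitem[CP]{CP} G. Cui and W. Peng, On the structure of Fatou domains, \emph{Sci. China Ser. A} 51 (2008), 1167--1186.

\bibitem[CT1]{CT1} G. Cui and L. Tan, A characterization of hyperbolic rational maps, \emph{Invent. Math.} 183 (2011), 451--516.

\bibitem[CT2]{CT2} G. Cui and L. Tan, Hyperbolic-parabolic deformations of rational maps, \emph{Sci. China Math.} 61 (2018), 2157--2220.

\bibitem[DM]{DM} L. DeMarco and C. McMullen, Trees and the dynamics of polynomials, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 41 (2008), 337--383.

\bibitem[DP]{DP} L. DeMarco and K. Pilgrim, Polynomial basins of infinity, \emph{Geom. Funct. Anal.} 21 (2011), 920--950.

\bibitem[DH]{DH} A. Douady and J. H. Hubbard, A proof of Thurston's topological characterization of rational functions, \emph{Acta Math.} 171 (1993), 263--297.

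\bibitem[FMT]{FMT} E. Fujikawa, K. Matsuzaki and M. Taniguchi, Dynamics on Teichm\"uller spaces and self-covering of Riemann surfaces, \emph{Math. Z.} 260 (2008), 865--888.

\bibitem[GGP1]{GGP1} N. Gao, Y. Gao and W. Peng, On parabolic Fatou domains, arXiv:2509.09914.

\bibitem[GGP2]{GGP2} N. Gao, Y. Gao and W. Peng, Rigidity of simple parabolic maps, arXiv:2608.22328.

\bibitem[Hei]{Hei} M. H. Heins, A note on a theorem of Rad\'o concerning the $(1,m)$ conformal maps of a multiply-connected region into itself, \emph{Bull. Amer. Math. Soc.} 47 (1941), 128--130.

\bibitem[KvS]{KvS} O. Kozlovski and S. van Strien, Local connectivity and quasi-conformal rigidity of non-renormalizable polynomials, \emph{Proc. Lond. Math. Soc.} 99 (2009), 275--296.

\bibitem[MP]{MP} A. Marden and Ch. Pommerenke, Analytic self-mappings of infinite order of Riemann surfaces, \emph{J. Analyse Math.} 37 (1980), 186--207.

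\bibitem[Mas]{Mas} B. Maskit, The conformal group of a plane domain, \emph{Amer. J. Math.} 90 (1968), 718--722.

\bibitem[McM]{McM} C. McMullen, Automorphisms of rational maps, in \emph{Holomorphic Functions and Moduli I}, Springer, 1988, 31--60.

\bibitem[Mil]{Mil} J. Milnor, \emph{Dynamics in One Complex Variable}, third edition, Princeton University Press, 2006.

\bibitem[Pom]{Pom} Ch. Pommerenke, On the iteration of analytic functions in a halfplane, I, \emph{J. London Math. Soc.} 19 (1979), 439--447.

\bibitem[QY]{QY} W. Qiu and Y. Yin, Proof of the Branner--Hubbard conjecture on Cantor Julia sets, \emph{Sci. China Ser. A} 52 (2009), 45--65.

\bibitem[Rad]{Rad} T. Rad\'o, Zur Theorie der mehrdeutigen konformen Abbildungen, \emph{Acta Sci. Math. (Szeged)} 1 (1922), 55--64.

\bibitem[Shi]{Shi} M. Shishikura, On the quasiconformal surgery of rational functions, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 20 (1987), 1--29.

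\end{thebibliography}
\end{document}
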